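# Bounded gaps between primes $p$ with $L(\frac12,\chi_{-8p})>0$

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Chowla [3] conjectured that no quadratic Dirichlet $L$-function vanishes at $s=\frac12$. The Generalized Riemann Hypothesis (GRH) would then make every such central value positive. Jutila [8] found infinitely many nonzero values. Soundararajan [16] proved that $L(\frac12,\chi_{8d})\ne0$ for at least $\frac78$ of the odd square-free $d$, and on GRH Özlük and Snyder [13] obtained the proportion $\frac{15}{16}$. For characters of prime conductor, Baluyot and Pratt [2] showed that more than $9\%$ of the central values are nonzero, and J. Li [9] has recently evaluated the second moment unconditionally.

A theorem about proportions, even a proportion of $100\%$, says nothing about a set of density zero. By Brun's sieve, the primes lying within a bounded distance of another prime have density zero among the primes. We prove a nonvanishing theorem inside this set. Write $\chi_{-8d}(n)=(\frac{-8d}{n})$. For odd square-free $d>0$ this is a real primitive character of conductor $8d$. A finite set of integers is *admissible* if it misses a residue class modulo every prime.

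THEOREM 1. *There is an absolute constant $C$ with the following property. Let $m\ge1$, and let $\mathcal H$ be an admissible set with at least $e^{Cm}$ elements. For every large $X$ there is an $n\in[X,2X]$ such that at least $m$ of the numbers $n+h$, $h\in\mathcal H$, are primes $p$ with*
$$L(\tfrac12,\chi_{-8p})>0 .$$
*In particular, infinitely many intervals of length $e^{O(m)}$ contain $m$ such primes.*

Theorem 1 is unconditional. It does not raise the proportion $\frac78$, and it falls well short of Chowla's conjecture for almost all $d$. Its gain is in the thinness of the set on which nonvanishing is obtained.

Without the condition on the central value, this is the theorem of Maynard [10] and Tao. Thorner [18] extended it to Chebotarev sets, and so found bounded gaps between primes giving nonvanishing twists of certain elliptic curves. That argument depends on congruences between algebraic $L$-values, and none are known for $L(\frac12,\chi)$. Maynard's general theorem [11] requires a Bombieri–Vinogradov theorem for the set of primes in question, whereas our set is not even known to have a density.

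We therefore compute mollified moments with respect to the sieve weights themselves. The sieve produces about $\log k$ primes among $k$ shifts, so the proportion lost in Cauchy's inequality must not decay quickly with $k$. We show that it is independent of $k$. Several ingredients are borrowed. As in [2], we majorize the primes by a sieve in the second moment. As in Selberg's work [15], the mollifier is a square, which preserves signs. The main terms are computed by the Fourier method of [14].

We now describe the proof in detail. Fix a smooth function $\Phi\ge0$, supported in $(1,2)$ and not identically zero, and put
$$\mathcal L=\log X,\qquad \check\Phi(s)=\int_0^\infty\Phi(y)y^s\,dy,\qquad \gamma(s)=\Big(\frac8\pi\Big)^{s/2}\frac{\Gamma(\frac34+\frac s2)}{\Gamma(\frac34)} .$$
We abbreviate $L(\frac12,\chi_{-8d})$ to $L(d)$. We write $\tau_j$ for the divisor functions, $\tau=\tau_2$, and $\omega(n)$ for the number of primes dividing $n$.

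Let $U$ be a function on $\mathbb Z$ with an odd square-free period. An example is $d\mapsto\chi_{-8d}(n)$, which is $(\frac{-2d}{n})$ for odd $n$ and $0$ for even $n$. Define
$$\langle U\rangle_1=\lim_{x\to\infty}\frac1x\sum_{p\le x}U(p)\log p,\qquad \langle U\rangle_2=\lim_{x\to\infty}\frac1x\sum_{d\le x}\mu^2(2d)U(d).$$
For $j=1,2$ and $\alpha=(\alpha_t)_{t\le j}$ with $\operatorname{Re}\alpha_t>0$, put
$$D_j(\alpha;U)=\sum_{n_1,\dots,n_j\ge1}\big\langle U(d)\chi_{-8d}(n_1\cdots n_j)\big\rangle_j\prod_{t\le j}n_t^{-\frac12-\alpha_t}.$$
This continues meromorphically past $\alpha=0$ (Lemma 2.6). With $\sigma=\frac12\sum_t\alpha_t$, and with $\alpha_t$ running over the circle $|\alpha_t|=t/\mathcal L$, set
$$M_j(U)=\frac1{(\pi i)^j}\oint X^{1+\sigma}\check\Phi(\sigma)D_j(\alpha;U)\prod_{t\le j}\gamma(\alpha_t)\frac{d\alpha_t}{\alpha_t}.\tag{1.1}$$

Theorem 2 below, but not Theorem 1, uses the following recent result [12].

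(Z) *No Dirichlet $L$-function has a zero with $\operatorname{Re}s>\frac78$.*

Our first proposition is a Bombieri–Vinogradov theorem for primes weighted by central values. Let $U_{a,q,l}(d)=1_{d\equiv a\ (q)}\,\chi_{-8d}(l)$.

PROPOSITION 1.1. *For fixed $A,K\ge1$,*
$$\sum_{q\le X^{1/50}}\mu^2(2q)K^{\omega(q)}\sum_{\substack{l\le X^{1/50}\\ l\text{ odd}}}\frac{\tau(l)}{\sqrt l}\max_a\Big|\sum_pU_{a,q,l}(p)L(p)\Phi\Big(\frac pX\Big)\log p-M_1(U_{a,q,l})\Big|\ll\frac X{\mathcal L^{A}} .$$
*Using* (Z)*, the bound improves to $X^{39/40}$.*

The second proposition treats the second moment with an arbitrary periodic weight. Moments over a fixed arithmetic progression were studied by Andrade and Smith [1]. We need the modulus to be a small power of $X$.

PROPOSITION 1.2. *If $|U|\le1$ and $U$ has odd square-free period $q$, then*
$$\sum_d\mu^2(2d)U(d)L(d)^2\Phi\Big(\frac dX\Big)=M_2(U)+O\big(q^6X^{24/25}\big).$$

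Next we introduce the weights. Fix a real smooth function $g$, supported in $[-1,1]$, with $g(0)=1$. Let $R=X^\eta$, where $\eta>0$ is a small constant. Let $w$ be either $\log\log\log X$ or $\frac12\eta\mathcal L$, and put $W=\prod_{p\le w}p$. Let $\mathcal H$ be admissible with $k$ elements, and let $b$ satisfy $(b+h,W)=1$ for all $h\in\mathcal H$. Define
$$B=\frac{\varphi(W)}W\log R,\qquad \mathcal X=\frac{X\check\Phi(0)}{WB^k},\qquad E_h=\prod_{p\le w}\Big(1-\frac{\chi_{-8(b+h)}(p)}{\sqrt p}\Big)^{-1}.$$

Let $F$ be a real, smooth, compactly supported function of $(t_h)_{h\in\mathcal H}$ which vanishes on the part of $[0,\infty)^k$ where $\sum t_h\ge1$. Put
$$\lambda(n)=\sum_{\substack{e_h\mid n+h\ (h\in\mathcal H)\\ (e_h,W)=1}}\Big(\prod_h\mu(e_h)\Big)F\Big(\Big(\frac{\log e_h}{\log R}\Big)_h\Big),\qquad \nu(n)=1_{n\equiv b\ (W)}\,\lambda(n)^2\,\Phi\Big(\frac nX\Big).$$
Let $F_h$ be the restriction of $F$ to $t_h=0$, and write
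$$I=\int_{[0,\infty)^k}\Big(\prod_{h}\partial_h\,F\Big)^2,\qquad J_h=\int_{[0,\infty)^{k-1}}\Big(\prod_{h'\ne h}\partial_{h'}\,F_h\Big)^2 .$$
Our mollifier is $N(d)^2$, where
$$N(d)=\sum_{(l,W)=1}\frac{\mu(l)\chi_{-8d}(l)}{\tau(l)\sqrt l}\,g\Big(\frac{\log l}{\log R}\Big).$$

PROPOSITION 1.3. *There are positive constants $\eta,c_1,c_2$, depending only on $g$, such that the following hold for each $h\in\mathcal H$, uniformly in $b$, as $X\to\infty$ with $\mathcal H$ and $F$ fixed:*
$$\sum_n\nu(n)=(I+o(1))\mathcal X,\tag{1.2}$$
$$\sum_p\nu(p-h)L(p)N(p)^2\,\frac{\log p}{\mathcal L}=(c_1J_h+o(1))\,\mathcal XE_hB^{1/4},\tag{1.3}$$
$$\sum_p\nu(p-h)L(p)^2N(p)^4\le(c_2J_h+o(1))\,\mathcal XE_h^2B^{1/2},\tag{1.4}$$
$$\sum_p\nu(p-h)L(p)^2\ll\mathcal XE_h^2B^3.\tag{1.5}$$
*Here* (Z) *is used only for* (1.3)*, and only when $w=\frac12\eta\mathcal L$.*

Theorem 1 is deduced from this in Section 6. The larger choice of $w$ also lets us prescribe the sizes of the central values.

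THEOREM 2. *There is an absolute constant $c>0$ with the following property. Let $m$ and $\mathcal H$ be as in Theorem 1, and let $X$ be large. Given any real numbers $v_h$ $(h\in\mathcal H)$ with $|v_h|\le c\sqrt{\log X}/\log\log X$, there is an $n\in[X,2X]$ such that, for at least $m$ elements $h\in\mathcal H$, the number $p=n+h$ is prime and*
$$L(\tfrac12,\chi_{-8p})=\exp\big(v_h+O_{\mathcal H}(\log\log X)\big).$$

Thus there are bounded clusters of primes whose central values are all very large, and others whose central values are all positive but very small. Fixing a character at the small primes is the classical way to make a single central value large; see Hoffstein and Lockhart [7]. The resonance method [17] goes somewhat further for a single discriminant, and small nonzero values of $L(\frac12,\chi_{8p})$ are obtained on GRH in [19].

Throughout, $\varepsilon$ is a small positive number, not always the same. Implied constants may depend on $\varepsilon,\Phi,g,\eta,\mathcal H$ and $F$.

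## 2. Preliminaries

2.1. *Approximate functional equations.* For odd square-free $d>0$ the function
$$\Lambda(s,d)=d^{s/2}\gamma(s)L(\tfrac12+s,\chi_{-8d})$$
is entire and even. For $j=1,2$ put $V_j(\xi)=\frac1{2\pi i}\int_{(1)}\gamma(s)^j\xi^{-s}\frac{ds}s$. Shifting the contour gives $(\xi\frac d{d\xi})^aV_j(\xi)\ll_{a,A}(1+\xi)^{-A}$.

LEMMA 2.1. *For odd square-free $d>0$ and $j=1,2$,*
$$L(d)^j=2\sum_n\frac{\tau_j(n)\chi_{-8d}(n)}{\sqrt n}V_j\big(nd^{-j/2}\big).$$

*Proof.* The sum over $n$ equals $\frac1{2\pi i}\int_{(1)}\Lambda(s,d)^j\frac{ds}s$. Move the contour to $\operatorname{Re}s=-1$ and replace $s$ by $-s$. ∎

2.2. *Gauss sums.* For odd $n$ define $G_\kappa(n)$ by
$$S_\kappa(n):=\sum_{a\bmod n}\Big(\frac an\Big)e\Big(\frac{a\kappa}n\Big)=\Big(\frac{1+i}2+\Big(\frac{-1}n\Big)\frac{1-i}2\Big)G_\kappa(n).$$
The following facts are contained in [16, Lemma 2.3].

LEMMA 2.2. *Let $\kappa\ne0$. Then $G_\kappa$ is multiplicative and $|G_\kappa(n)|\le n$. If $(n,\kappa)=1$, then $G_\kappa(n)=\mu^2(n)(\frac\kappa n)\sqrt n$. If $n\mid\kappa^\infty$, then $G_\kappa(n)=0$ unless $n\mid\kappa^2$.*

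2.3. *Estimates for character sums.* The next lemma is due to Heath-Brown [6]; see [16, Lemmas 2.4 and 2.5].

LEMMA 2.3. *Let $\chi$ run over the nonprincipal real primitive characters of conductor at most $Q$. If $a_n\ll n^\varepsilon$ and $\operatorname{Re}s\ge\frac12$, then*
$$\sum_\chi\Big|\sum_{n\le x}a_n\chi(n)\Big|^2\ll(Qx)^\varepsilon x(Q+x),\qquad \sum_\chi|L(s,\chi)|^2\ll Q^{1+\varepsilon}(1+|s|).$$

Following [16], write $\mu_Y(d)=\sum_{a^2\mid d,\ a\le Y}\mu(a)$.

LEMMA 2.4. *Let $\delta\ll1/\mathcal L$, and let $H(s)$ be holomorphic and $\ll e^{-|\operatorname{Im}s|}$ in $\varepsilon\le\operatorname{Re}s\le1$. For odd $d>0$ put*
$$A(d)=\frac1{2\pi i}\int_{(1)}H(s)\,d^s\sum_{n_1,n_2}\frac{\chi_{-8d}(n_1n_2)}{n_1^{\frac12+s+\delta}n_2^{\frac12+s-\delta}}\,ds .$$
*Then $\sum_{d\le2X,\ d\text{ odd}}|\mu^2(d)-\mu_Y(d)|\,|A(d)|\ll X^{1+\varepsilon}/Y$.*

*Proof.* We argue as in [16, §3]. The difference $\mu^2(d)-\mu_Y(d)$ is $O(X^\varepsilon)$, and it vanishes unless $d=a^2d_0$ with $d_0$ square-free and $a>Y$. The series is $L(\frac12+s+\delta,\chi_{-8d_0})L(\frac12+s-\delta,\chi_{-8d_0})$ with the Euler factors at $p\mid a$ removed. Move the contour to $\operatorname{Re}s=\varepsilon$. By Lemma 2.3 the sum over $d_0$ is $\ll X^{1+\varepsilon}/a^2$. Now sum over $a>Y$. ∎

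LEMMA 2.5. *If $\theta$ is a nonprincipal character modulo $Q$, then $\sum_{n\le x}\mu^2(n)\tau(n)\theta(n)\ll Qx^{3/4}$.*

*Proof.* The hyperbola method gives $\sum_{n\le x}\tau(n)\theta(n)\ll Q\sqrt x$. Since $(1+2y)(1-y)^2=1-3y^2+2y^3$, we have $\mu^2\tau=\tau*\beta$ with $\sum|\beta(n)|n^{-3/4}<\infty$. The lemma follows. ∎

2.4. *Local means.* For an odd prime $p$, let $\langle\cdot\rangle_{1,p}$ give mass $\frac1{p-1}$ to each nonzero class modulo $p$. Let $\langle\cdot\rangle_{2,p}$ give mass $\frac1p$ to each nonzero class and mass $\frac1p-\frac1{p^2}$ to the zero class. Then $\langle\cdot\rangle_1$ is the product of the $\langle\cdot\rangle_{1,p}$, and $\langle\cdot\rangle_2$ is one half of the product of the $\langle\cdot\rangle_{2,p}$. Put $x_p=\chi_{-8d}(p)$. Odd powers of $x_p$ have local mean zero.

LEMMA 2.6. *Let $U$ have odd square-free period $q$. The series $D_j(\alpha;U)$ converges absolutely when all $\operatorname{Re}\alpha_t>0$, and $D_j(\alpha;U)/\prod_{t\le t'}\zeta(1+\alpha_t+\alpha_{t'})$ is holomorphic when all $\operatorname{Re}\alpha_t>-\frac18$. Moreover*
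$$D_1(s;U)=\zeta(1+2s)\prod_{p\mid2q}\big(1-p^{-1-2s}\big)\,\Big\langle U\prod_{p\mid q}\big(1-x_pp^{-\frac12-s}\big)^{-1}\Big\rangle_1 .\tag{2.1}$$

*Proof.* A term vanishes unless the part of $n_1\cdots n_j$ prime to $q$ is a square. This gives the convergence and (2.1). For $j=2$, write $y_t=p^{-\frac12-\alpha_t}$. The factor at $p\nmid2q$ is
$$\frac1p-\frac1{p^2}+\Big(1-\frac1p\Big)\frac{1+y_1y_2}{(1-y_1^2)(1-y_2^2)}=1+y_1^2+y_1y_2+y_2^2+O(p^{-3/2}),$$
and the primes dividing $q$ contribute a holomorphic function. ∎

## 3. Proof of Proposition 1.1

We may assume that $(a,q)=1$, since otherwise both the sum over $p$ and $M_1$ vanish. Insert Lemma 2.1, discard the negligible terms with $n>X^{51/100}$, and detect $p\equiv a\pmod q$ by characters $\psi\bmod q$. For odd $n$, let $r$ be the square-free part of $ln$. Then $\chi_{-8p}(ln)=(\frac{-2}r)(\frac pr)$ for $p>X$.

For a character $\chi$ induced by the primitive character $\chi^*$, put
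$$\mathcal E(\chi)=\max_{x\le2X}\Big|\sum_{p\le x}\chi^*(p)\log p-\langle\chi\rangle_1x\Big| .$$
By partial summation, for $\chi=\psi\,(\frac\cdot r)$,
$$\sum_p\chi(p)\Phi\Big(\frac pX\Big)V_1\Big(\frac n{\sqrt p}\Big)\log p=\langle\chi\rangle_1\int_0^\infty\Phi\Big(\frac yX\Big)V_1\Big(\frac n{\sqrt y}\Big)dy+O(\mathcal E(\chi)).$$
After we restore the large $n$, the main terms add up to
$$\frac1{\pi i}\int_{(1)}X^{1+s/2}\,\check\Phi(\tfrac s2)\,\gamma(s)\,D_1(s;U_{a,q,l})\frac{ds}s .$$
Move the contour to $\operatorname{Re}s=-\frac14$. By (2.1) the result is $M_1(U_{a,q,l})+O(X^{7/8+\varepsilon})$, and this error is acceptable after summation over $q$ and $l$.

In the remaining error terms we sum over the square part of $ln$, which costs a factor $\mathcal L^6$. It remains to bound
$$\mathcal L^6\sum_{q\le X^{1/50}}\frac{\mu^2(2q)K^{\omega(q)}}{\varphi(q)}\sum_{\psi\bmod q}\ \sum_{r\le X^{53/100}}\frac{\mu^2(2r)3^{\omega(r)}}{\sqrt r}\,\mathcal E\Big(\psi\,\Big(\frac\cdot r\Big)\Big).\tag{3.1}$$

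*Terms with $r>X^{1/10}$.* Fix $\psi$ and a dyadic range $r\asymp Z$. Since $r>q$, the character $\chi=\psi(\frac\cdot r)$ is nonprincipal. Replace the sum over primes by the sum weighted by the von Mangoldt function, at a cost $O(X^{1/2+\varepsilon})$. Then apply Vaughan's identity [5, Chap. 24] with both parameters equal to $X^{1/10}$.

By the Pólya–Vinogradov inequality, the linear sums are $\ll X^{1/5+\varepsilon}(qZ)^{1/2}$ for each $r$. What remains is $O(\mathcal L^2)$ bilinear sums
$$\sum_{\substack{u\asymp P,\ v\asymp P'\\ uv\le x}}a_ub_v\chi(uv),\qquad P,P'\gg X^{1/10},\quad PP'\ll X,$$
with $a_u,b_v\ll X^\varepsilon$ independent of $r$. Perron's formula removes the condition $uv\le x$, at the cost of a logarithm and a twist by $(uv)^{it}$. By Cauchy's inequality and Lemma 2.3, the sum over $r\asymp Z$ of their absolute values is
$$\ll X^\varepsilon\big(X(Z+P)(Z+P')\big)^{1/2}\ll X^{\frac12+\varepsilon}\big(Z+Z^{1/2}X^{9/20}+X^{1/2}\big).$$
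Hence $Z^{-1/2}\sum_{r\asymp Z}\mu^2(2r)\mathcal E(\psi(\frac\cdot r))\ll X^{19/20+\varepsilon}$. These terms contribute $O(X^{97/100+\varepsilon})$ to (3.1).

*Terms with $r\le X^{1/10}$.* Group the terms according to the primitive character $\chi^*$, whose conductor $f$ is at most $qr\le X^{1/6}$. For given $\chi^*$, $q$ and $r$ there is at most one $\psi$. Every prime dividing $f$ divides $qr$, and every prime dividing $r$ but not $f$ divides $q$. So the total coefficient of $\mathcal E(\chi^*)$ in (3.1) is at most
$$\mathcal L^6\prod_{p\mid f}O_K(p^{-1/2})\prod_{p\le X}\Big(1+\frac K{p-1}\Big(1+\frac3{\sqrt p}\Big)\Big)\ll f^{-1/3}\mathcal L^{K+6}.$$

The mean value theorem of [5, Chap. 28] gives $\sum_{1<f\le X^{1/6}}\sum_{\chi^*\bmod f}\mathcal E(\chi^*)\ll X\mathcal L^4$. Therefore the conductors $f>\mathcal L^{3(A+K+10)}$ contribute $O(X\mathcal L^{-A})$. The Siegel–Walfisz theorem gives the same bound for the smaller conductors. This proves the first assertion.

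By (Z) and the explicit formula, $\mathcal E(\chi)\ll X^{7/8+\varepsilon}$. The terms with $r\le X^{1/10}$ then contribute $O(X^{\frac78+\frac1{20}+\frac1{50}+\varepsilon})$, which proves the second assertion. ∎

## 4. Proof of Proposition 1.2

The constant function $1$ and the $p-1$ Dirichlet characters modulo $p$ form a basis for the functions on $\mathbb Z/p\mathbb Z$. Each coordinate of a function in this basis is at most twice its maximum modulus. Taking tensor products, we obtain
$$U=\sum_{r\mid q}\ \sum_{\psi\bmod r}c(r,\psi)\psi,\qquad \sum_{r,\psi}|c(r,\psi)|\le2^{\omega(q)}q\le q^2 .$$
It therefore suffices to prove the proposition for a character $U=\psi\bmod r$, with the error $O(r^4X^{24/25})$. We treat real and nonreal characters separately.

4.1. *Real characters.* Here $\psi(d)=\pm\chi_{-8d}(l)$ for some $l\mid r^2$. We quote the twisted second moment of Conrey and Soundararajan [4, Proposition 2.3], which extends the off-diagonal analysis of [16, §5] to shifted $L$-values.

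Let $|\alpha_t|=t/\mathcal L$ and $1<Y\le\sqrt X$. By [4, (2.10), (2.11) and Lemma 3.2], there is a function $A(d)$ of the form in Lemma 2.4 which equals $\Lambda(\alpha_1,d)\Lambda(\alpha_2,d)$ for odd square-free $d$. Their proposition gives
$$\sum_{d\text{ odd}}\mu_Y(d)\chi_{-8d}(l)A(d)\Phi\Big(\frac dX\Big)=\sum_{\pm,\pm}\mathcal M(\pm\alpha_1,\pm\alpha_2)+O\Big((lX)^\varepsilon\Big(\frac XY+X^{3/4}+Y\sqrt{lX}\Big)\Big).$$
Here, with $\sigma=\frac12(\alpha_1+\alpha_2)$ and $y_t=p^{-\frac12-\alpha_t}$,
$$\mathcal M(\alpha_1,\alpha_2)=X^{1+\sigma}\check\Phi(\sigma)\gamma(\alpha_1)\gamma(\alpha_2)\cdot\frac4{\pi^2}\prod_{p>2}\Big(\frac{1_{p\nmid l}}{p+1}+\frac p{p+1}\,\frac{z_p}{(1-y_1^2)(1-y_2^2)}\Big),$$
where $z_p=y_1+y_2$ if $p$ divides $l$ to an odd power, and $z_p=1+y_1y_2$ otherwise. The product is understood by meromorphic continuation. In [4] it is written with three zeta factors removed.

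By §2.4, $\frac4{\pi^2}$ times this product is $D_2(\alpha;\chi_{-8d}(l))$. Take $Y=X^{1/4}$, and use Lemma 2.4 to replace $\mu_Y$ by $\mu^2$. Then divide by $(2\pi i)^2\alpha_1\alpha_2$ and integrate over the two circles. The four choices of sign contribute equally, so Cauchy's formula gives
$$\sum_d\mu^2(2d)\psi(d)L(d)^2\Phi\Big(\frac dX\Big)=M_2(\psi)+O\big(r^{1+\varepsilon}X^{3/4+\varepsilon}\big).$$

4.2. *Nonreal characters.* Now $\langle\psi(d)\chi_{-8d}(n)\rangle_2=0$ for every $n$, so $M_2(\psi)=0$. We must bound
$$T=\sum_d\mu^2(2d)\psi(d)L(d)^2\Phi(d/X).$$
We may assume that $r\le X$. Take $Y=X^{1/22}$, and put $F_n(t)=\Phi(t)V_2(n/Xt)$. By Lemmas 2.1 and 2.4,
$$T=2\sum_{\substack{a\le Y\\ a\text{ odd}}}\mu(a)\psi(a)^2\sum_{(n,2a)=1}\frac{\tau(n)}{\sqrt n}\Big(\frac{-2}n\Big)\sum_{d\text{ odd}}\psi(d)\Big(\frac dn\Big)F_n\Big(\frac{a^2d}X\Big)+O\Big(\frac{X^{1+\varepsilon}}Y\Big).$$

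Write $n=n_0n_1$ with $n_0\mid r^\infty$ and $(n_1,r)=1$. Let $\psi_0$ be the character modulo $2r$ that equals $\psi(d)(\frac d{n_0})$ for odd $d$. It is not real. By Poisson summation and the Chinese remainder theorem, the sum over $d$ is
$$\frac X{2a^2rn_1}\,\psi_0(n_1)\Big(\frac{2r}{n_1}\Big)\sum_{\kappa\in\mathbb Z}\Big(\sum_{c\bmod2r}\psi_0(c)e\Big(\frac{c\kappa}{2r}\Big)\Big)S_\kappa(n_1)\,\hat F_n\Big(\frac{\kappa X}{2a^2rn_1}\Big).$$
The sum over $c$ vanishes for $\kappa=0$, and it is always at most $2r$ in modulus.

The functions $\hat F_n(y)$, $y\partial_y\hat F_n(y)$ and $n\partial_n\hat F_n(y)$ are all $\ll_A(1+|y|)^{-A}(1+n/X)^{-A}$. With a negligible error we may therefore restrict to
$$0<|\kappa|\le\kappa_0:=Y^2rX^\varepsilon,\qquad n_1\ge N_0:=X^{1-\varepsilon}/(Y^2r).$$
Write $n_1=n_2n_3$ with $n_2\mid\kappa^\infty$ and $(n_3,\kappa)=1$, and apply Lemma 2.2. The main expression in $T$ is then
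$$\ll X\sum_{a\le Y}\frac1{a^2}\sum_{n_0\mid r^\infty}\frac{\tau(n_0)}{\sqrt{n_0}}\sum_{0<|\kappa|\le\kappa_0}\ \sum_{n_2\mid\kappa^2}\frac{\tau(n_2)}{\sqrt{n_2}}\max_\theta\Big|\sum_{n_3\ge N_0/n_2}\frac{\mu^2(n_3)\tau(n_3)\theta(n_3)}{n_3}\hat F_{n_0n_2n_3}\Big(\frac{\kappa X}{2a^2rn_2n_3}\Big)\Big| .$$
Here $\theta$ runs over the characters modulo $8ar|\kappa|$ that are products of $\psi$ and a real character. None of them is principal, which is why there is no off-diagonal main term in this case.

By Lemma 2.5 and partial summation, the sum over $n_3$ is $\ll ar|\kappa|(N_0/n_2)^{-1/4}$. Hence
$$T\ll X^{1+\varepsilon}r\kappa_0^2N_0^{-1/4}+\frac{X^{1+\varepsilon}}Y\ll X^{\frac34+\varepsilon}r^{13/4}Y^{9/2}+\frac{X^{1+\varepsilon}}Y\ll r^4X^{24/25}.$$
This completes the proof. ∎

## 5. Proof of Proposition 1.3

We assume that $\eta\le10^{-4}$. For large $X$ we have $W\le R$ and $E_h=X^{o(1)}$, and no prime $p>w$ divides a nonzero difference of elements of $\mathcal H$.

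5.1. *Reduction to main terms.* Fix $h\in\mathcal H$. Let $\lambda_h(n)$ be the part of $\lambda(n)$ with $e_h=1$, and let
$$\rho(d)=\sum_{e\mid d,\ (e,W)=1}\mu(e)\,g\Big(\frac{\log e}{\log R}\Big).$$
For a prime $p>R$ we have $\lambda(p-h)=\lambda_h(p-h)$ and $\rho(p)=1$. For $j\in\{1,2\}$ and $s\in\{0,2,4\}$ put
$$U_{j,s}(d)=1_{d\equiv b+h\ (W/2)}\,\lambda_h(d-h)^2\rho(d)^{2j-2}N(d)^s\ \ge0 .$$
In (1.3)–(1.5) we may replace $\Phi((p-h)/X)$ by $\Phi(p/X)$. Since $L(p)\ll X^{1/4+\varepsilon}$ by Lemma 2.1, this costs $O(X^{2/3})$.

Expand $U_{1,2}$ as a combination of the functions $U_{a,q,l}$, with $q\le R^3$ and $l\le R^2$. Each $q$ arises from at most $(3k)^{\omega(q)}$ choices of the divisors in $\lambda_h^2$, and the coefficient of $\chi_{-8d}(l)$ in $N^2$ is $O(\tau(l)/\sqrt l)$. By Proposition 1.1, the left side of (1.3) is
$$\mathcal L^{-1}M_1(U_{1,2})+o(\mathcal XE_h).\tag{5.1}$$
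When $w=\log\log\log X$ we have $\mathcal XE_h\gg X\mathcal L^{-k-1}$, and we use the first bound of that proposition. When $w=\frac12\eta\mathcal L$ we have $\mathcal XE_h\gg X^{1-\eta}$, and we use the second.

In (1.4) and (1.5), positivity lets us extend the sum to all odd square-free $d$, with weights $U_{2,4}$ and $U_{2,0}$ respectively. Each weight is a sum of $O(R^9)$ bounded functions with odd square-free periods at most $R^9$. By Proposition 1.2, the two sums are at most
$$M_2(U_{2,s})+O(R^{63}X^{24/25})=M_2(U_{2,s})+o(\mathcal XE_h^2),\qquad s=4,\,0.\tag{5.2}$$

5.2. *Separating the sieve from the mollifier.* By Fourier inversion applied to $e^tg(t)$, there is a Schwartz function $\tilde g$ with
$$g(t)=\int_{\mathbb R}\tilde g(y)e^{-(1+iy)t}dy .$$
For $a=(a_t)_{t\le j}$ with $|a_t|<1$ define, using principal branches,
$$K_{j,s}(a)=\int_{\mathbb R^s}\prod_{r\le s}\tilde g(y_r)\prod_{r\le s,\ t\le j}(a_t+1+iy_r)^{1/2}\prod_{r<r'}(2+iy_r+iy_{r'})^{-1/4}\,dy,$$
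with $K_{j,0}=1$. Put $C_g=\int_0^\infty g'(t)^2dt$.

LEMMA 5.1. *Let $\alpha_t=a_t/\log R$ with $|a_t|=t\eta$. Put $W_1=\varphi(W)$ and $W_2=W$. Then, uniformly in $a$ and $b$,*
$$D_j(\alpha;U_{j,s})=\frac{E_h^j\,B^{\,\beta(j,s)}}{W_j}\Big(\frac{J_h\,C_g^{\,j-1}K_{j,s}(a)}{\prod_{t\le t'}(a_t+a_{t'})}+o(1)\Big),$$
*where $\beta(j,s)=2-k-j+\frac{j(j+1)}2-\frac{js}2+\frac{s(s-1)}8$.*

*Proof.* Suppose first that all $\operatorname{Re}\alpha_t>0$. Represent each factor $g$ by the integral above, and each factor $F_h$ by the analogous integral in $k-1$ variables. The weights become powers of the summation variables.

Let $\mathcal H_1=\mathcal H\setminus\{h\}$ and $\mathcal H_2=\mathcal H$. For each $h'\in\mathcal H_j$ there are two divisors of $d-h+h'$; for $h'=h$ they come from $\rho^2$. They carry exponents $-z_{h'}$ and $-z'_{h'}$, and the $r$-th copy of $N$ carries an exponent $-u_r$, where
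$$z_{h'}=\frac{1+i\xi_{h'}}{\log R},\qquad z'_{h'}=\frac{1+i\xi'_{h'}}{\log R},\qquad u_r=\frac{1+iy_r}{\log R}.$$
Let $d\Omega$ be Lebesgue measure in $(\xi,\xi',y)$ multiplied by all the Schwartz transforms. By §2.4,
$$D_j(\alpha;U_{j,s})=\frac1{W_j}\prod_{t\le j}\prod_{p\le w}\Big(1-\frac{\chi_{-8(b+h)}(p)}{p^{\frac12+\alpha_t}}\Big)^{-1}\int\prod_{p>w}P_p\ d\Omega,\tag{5.3}$$
where, with $\theta_{h'}=p^{-z_{h'}}+p^{-z'_{h'}}-p^{-z_{h'}-z'_{h'}}$,
$$P_p=\Big\langle\prod_{h'\in\mathcal H_j}\big(1-\theta_{h'}1_{d\equiv h-h'\ (p)}\big)\prod_{r\le s}\Big(1-\frac{x_p}{2p^{\frac12+u_r}}\Big)\prod_{t\le j}\Big(1-\frac{x_p}{p^{\frac12+\alpha_t}}\Big)^{-1}\Big\rangle_{j,p}.$$
The interchange of sums and integrals is justified by absolute convergence. Indeed, when $P_p$ is expanded, the terms containing an odd power of $x_p$ and no congruence condition have mean zero. The other nonconstant terms total $O(p^{-1-c})$ in absolute value, for some $c>0$ depending on $R$ and $\alpha$.

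We estimate $P_p$ in the wider region $\operatorname{Re}\alpha_t\ge-\frac1{100}$. The classes $h-h'$ are distinct modulo $p$, and each has mass $\frac1p+O(p^{-2})$. The products over $r$ and $t$ are $1+O(p^{-49/100})$. Also $\langle x_p\rangle_{j,p}=0$ and $\langle x_p^2\rangle_{j,p}=1+O(1/p)$. Hence
$$P_p=1+\frac1p\Big(-\sum_{h'}\theta_{h'}+\sum_{t\le t'}p^{-\alpha_t-\alpha_{t'}}-\frac12\sum_{r,t}p^{-\alpha_t-u_r}+\frac14\sum_{r<r'}p^{-u_r-u_{r'}}\Big)+O(p^{-5/4}).$$
All interaction between the sieve and the characters lies in the last error term. Its constant depends on $k$, but its sum over $p>w$ tends to zero. Writing $Z(z)=\zeta(1+z)\prod_{p\le w}(1-p^{-1-z})$, we obtain
$$\prod_{p>w}P_p=H\prod_{h'}\frac{Z(z_{h'}+z'_{h'})}{Z(z_{h'})Z(z'_{h'})}\prod_{t\le t'}Z(\alpha_t+\alpha_{t'})\prod_{r,t}Z(\alpha_t+u_r)^{-1/2}\prod_{r<r'}Z(u_r+u_{r'})^{1/4}.\tag{5.4}$$
Here $H$ is holomorphic for $\operatorname{Re}\alpha_t>-\frac1{100}$, and $H=1+o(1)$ uniformly there.

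Suppose that $\operatorname{Re}\alpha_t>-3/\mathcal L$. Then every argument of $Z$ in (5.4), other than the $\alpha_t+\alpha_{t'}$, has real part at least $1/\mathcal L$. The corresponding factors, including the fractional powers, are given by convergent Euler products. They are holomorphic and of size $\mathcal L^{O(1)}$. So (5.3), with (5.4) inserted, continues meromorphically to this region, and in particular holds on our circles.

By the decay of $d\Omega$, we may restrict all the variables $\xi,\xi',y$ to be at most $\mathcal L^{1/2}$ in modulus. This changes the integral by $O_A(\mathcal L^{-A})$. Since $w\le\mathcal L$, for $|z|\ll\mathcal L^{-1/2}$ we have
$$Z(z)=(1+o(1))\frac{B}{z\log R}.$$
When $\operatorname{Re}z>0$, the same holds for fractional powers with principal branches. Also, since $|\alpha_t|\sum_{p\le w}p^{-1/2}\log p=o(1)$, the double product in (5.3) is $(1+o(1))E_h^j$.

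The powers of $B$ now combine to give $B^{\beta(j,s)}$. The integral over $y$ gives $K_{j,s}(a)$. In the sieve variables we use
$$\frac{(1+i\xi)(1+i\xi')}{2+i\xi+i\xi'}=\int_0^\infty\frac d{dt}e^{-(1+i\xi)t}\cdot\frac d{dt}e^{-(1+i\xi')t}\,dt,$$
which shows that their integral is $J_hC_g^{j-1}$. ∎

5.3. *Completion of the proof.* Expanding $\lambda^2$ shows that $\sum_n\nu(n)$ is $X\check\Phi(0)/W$ times the mean of $\lambda^2$ over $\mathbb Z$, with an error $O(R^3)$. The calculation of Lemma 5.1, with only the $k$ pairs of sieve variables present, shows that this mean is $(I+o(1))B^{-k}$. This is the usual evaluation (compare [14]), and it proves (1.2).

Next insert Lemma 5.1 in (1.1). On the circles we have $X^{\alpha_t/2}=e^{a_t/2\eta}$, $\gamma(\alpha_t)=1+o(1)$ and $\check\Phi(\sigma)=\check\Phi(0)+o(1)$. Since $\beta(2,4)=\frac12-k$ and $\beta(2,0)=3-k$, the bounds (1.4) and (1.5) follow from (5.2). We may take
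$$c_2=1+\Big|\frac{C_g}{\pi^2}\oint_{|a_1|=\eta}\oint_{|a_2|=2\eta}\frac{e^{(a_1+a_2)/2\eta}K_{2,4}(a)}{4a_1^2a_2^2(a_1+a_2)}\,da_2\,da_1\Big|,$$
which depends only on $g$ and $\eta$.

Finally write $K=K_{1,2}$. We have $\beta(1,2)=\frac54-k$ and $WB/\varphi(W)=\eta\mathcal L$. So (5.1) gives (1.3) with
$$c_1=\frac\eta{2\pi i}\oint_{|a|=\eta}e^{a/2\eta}K(a)\frac{da}{a^2}=\tfrac12K(0)+\eta K'(0).$$
As $g$ is real, $K$ is real on the real axis. To see that $K(0)>0$, consider the real continuous function
$$\phi(t)=\int_{\mathbb R}\tilde g(y)(1+iy)^{1/2}e^{-(1+iy)t}dy .$$
From $z^{-c}=\Gamma(c)^{-1}\int_0^\infty t^{c-1}e^{-zt}dt$ we get
$$K(0)=\frac1{\Gamma(\frac14)}\int_0^\infty\phi(t)^2\,t^{-3/4}dt,\qquad \frac1{\Gamma(\frac12)}\int_0^\infty\phi(t)\,t^{-1/2}dt=g(0)=1 .$$
The second identity shows that $\phi$ does not vanish identically on $(0,\infty)$, so $K(0)>0$. The function $K$ depends only on $g$. We may therefore fix $\eta\le10^{-4}$, depending only on $g$, so that $c_1>0$. ∎

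## 6. Choosing the sieve weights: proof of Theorem 1

For $h\in\mathcal H$, let $\mathcal G_h$ be the set of $n$ for which $p=n+h$ is an odd prime and
$$Y_h(n):=\frac{L(p)N(p)^2}{E_hB^{1/4}}>\frac1{\mathcal L}.$$
Since $N(p)$ is real and $E_h>0$, we have $L(p)>0$ for such $n$.

Divide (1.3) by $E_hB^{1/4}$. By (1.2), the terms with $n\notin\mathcal G_h$ contribute at most $o(\mathcal X)$. Hence
$$\sum_{n\in\mathcal G_h}\nu(n)Y_h(n)\ge(c_1J_h+o(1))\mathcal X .$$
Cauchy's inequality and (1.4) now give
$$\sum_{n\in\mathcal G_h}\nu(n)\ge(c_0J_h+o(1))\mathcal X,\qquad c_0=c_1^2/c_2 .\tag{6.1}$$
As $g$ was fixed at the outset, $c_0$ is an absolute constant.

Let $f$ be smooth and compactly supported in the open simplex $\{t_h>0,\ \sum t_h<1\}$. Choose $F$ so that $F(t)=\int_{u_h\ge t_h\,(h\in\mathcal H)}f(u)\,du$ on $[0,\infty)^k$. Then
$$I=\int f^2,\qquad J_h=\int\Big(\int f\,dt_h\Big)^2 .$$
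Maynard [10, Proposition 4.3] proved that, for large $k$, the supremum of $\sum_hJ_h/I$ over Riemann-integrable $f$ supported on the simplex exceeds $\log k-2\log\log k-2$. Both $I$ and $J_h$ are continuous on $L^2$ of the simplex, so the same holds for smooth $f$ as above. Thus, if $k\ge e^{Cm}$ with $C$ a large absolute constant, we can choose $F$ with
$$c_0\sum_hJ_h>mI.\tag{6.2}$$

Take $w=\log\log\log X$. Admissibility provides a suitable $b$. By (1.2), (6.1) and (6.2), for large $X$,
$$\sum_n\nu(n)\big(\#\{h:n\in\mathcal G_h\}-m\big)>0 .$$
So some $n\in[X,2X]$ lies in at least $m$ of the sets $\mathcal G_h$.

For the last assertion, let $\mathcal H$ consist of the first $k=\lceil e^{Cm}\rceil$ primes exceeding $k$. This set is admissible and has diameter $O(k\log k)$. ∎

## 7. Proof of Theorem 2

Take $w=\frac12\eta\mathcal L$ and $c=\sqrt\eta$, and keep $F$ as in (6.2).

We first choose $b$. By Weil's bound for character sums, for any signs $(\epsilon_h)_{h\in\mathcal H}$ there are $2^{-k}p+O(\sqrt p)$ classes $b\bmod p$ with $\chi_{-8(b+h)}(p)=\epsilon_h$ for all $h$. So all patterns of signs occur once $p>p_0(\mathcal H)$. For $p\le p_0$, choose $b\bmod p$ by admissibility. By the Chinese remainder theorem we can then arrange that
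$$\log E_h=-\sum_{p_0<p\le w}\log\Big(1-\frac{\epsilon_{h,p}}{\sqrt p}\Big)+O(1)$$
with arbitrary signs $\epsilon_{h,p}$.

Change the signs from $-1$ to $+1$ one at a time. The right side moves in bounded steps from $-(2+o(1))\sqrt w/\log w$ to $(2+o(1))\sqrt w/\log w$, and this range contains $v_h$. We may therefore choose $b$ so that
$$\log E_h=v_h+O(1)\qquad(h\in\mathcal H).\tag{7.1}$$

Next we discard two small sets. By (1.5), the $n$ for which $n+h$ is prime and $|L(n+h)|>E_h\mathcal L^2$ have total $\nu$-weight $O(\mathcal X/\mathcal L)$. We also claim that
$$\sum_n\nu(n)N(n+h)^2\ll\frac XW\prod_{w<p\le R}\Big(1+O\Big(\frac1p\Big)\Big)\ll\mathcal X\mathcal L^{C_0}\tag{7.2}$$
for some $C_0=C_0(k)$. To see this, expand $\lambda^2N^2$ and replace each periodic term by its mean, with a total error $O(R^9)$. Each mean is a product of local means. A prime dividing one of the sieve variables contributes $O(1/p)$. Any other prime contributes $0$ if it divides exactly one mollifier variable, and $O(1/p)$ if it divides both. This proves (7.2). Hence the $n$ with $N(n+h)^2>\mathcal L^{C_0+1}$ also have total weight $O(\mathcal X/\mathcal L)$.

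Remove both sets from $\mathcal G_h$. Then (6.1) still holds, and every remaining $n$ satisfies
$$E_hB^{1/4}\mathcal L^{-C_0-2}<L(n+h)\le E_h\mathcal L^2 .$$
By (7.1), this gives $\log L(n+h)=v_h+O(\log\mathcal L)$. As in Section 6, some $n\in[X,2X]$ lies in at least $m$ of the reduced sets. ∎

## References

[1] J. C. Andrade and K. Smith, On the moments of certain families of Dirichlet $L$-functions, arXiv:2201.11471.

[2] S. Baluyot and K. Pratt, Dirichlet $L$-functions of quadratic characters of prime conductor at the central point, *J. Eur. Math. Soc.* **24** (2022), 369–460.

[3] S. Chowla, *The Riemann Hypothesis and Hilbert's Tenth Problem*, Gordon and Breach, 1965.

[4] J. B. Conrey and K. Soundararajan, Real zeros of quadratic Dirichlet $L$-functions, *Invent. Math.* **150** (2002), 1–44. Numbering as in arXiv:math/0111013.

[5] H. Davenport, *Multiplicative Number Theory*, 3rd ed., Springer, 2000.

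[6] D. R. Heath-Brown, A mean value estimate for real character sums, *Acta Arith.* **72** (1995), 235–275.

[7] J. Hoffstein and P. Lockhart, Omega results for automorphic $L$-functions, *Proc. Sympos. Pure Math.* **66**, Part 2 (1999), 239–250.

[8] M. Jutila, On the mean value of $L(\frac12,\chi)$ for real characters, *Analysis* **1** (1981), 149–161.

[9] J. Li, The second moment of quadratic Dirichlet $L$-functions of prime conductor, arXiv:2612.25932.

[10] J. Maynard, Small gaps between primes, *Ann. of Math.* **181** (2015), 383–413.

[11] J. Maynard, Dense clusters of primes in subsets, *Compos. Math.* **152** (2016), 1517–1554.

[12] OpenAI, The quasi-Riemann hypothesis: a zero-free half-plane $\Re s>7/8$, preprint (2026), github.com/openai/math.

[13] A. E. Özlük and C. Snyder, On the distribution of the nontrivial zeros of quadratic $L$-functions close to the real axis, *Acta Arith.* **91** (1999), 209–228.

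[14] D. H. J. Polymath, Variants of the Selberg sieve, and bounded intervals containing many primes, *Res. Math. Sci.* **1** (2014), Art. 12.

[15] A. Selberg, On the zeros of Riemann's zeta-function, *Skr. Norske Vid. Akad. Oslo I* (1942), no. 10.

[16] K. Soundararajan, Nonvanishing of quadratic Dirichlet $L$-functions at $s=\frac12$, *Ann. of Math.* **152** (2000), 447–488.

[17] K. Soundararajan, Extreme values of zeta and $L$-functions, *Math. Ann.* **342** (2008), 467–486.

[18] J. Thorner, Bounded gaps between primes in Chebotarev sets, *Res. Math. Sci.* **1** (2014), Art. 4.

[19] Small nonzero central values of Dirichlet $L$-functions, preprint, arXiv:2612.27895.
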